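\documentclass{llncs}

\usepackage{amssymb,amsmath}

\newtheorem{observation}{Observation}

\begin{document}
\pagestyle{plain}

\title{Contracting Few Edges to Obtain a Bipartite Graph:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The {\sc Bipartite Contraction} problem asks whether at most $k$ edge contractions suffice to make a given graph bipartite. Heggernes, van 't Hof, Lokshtanov, and Paul proved that it is fixed parameter tractable. We give a short proof of their theorem. The known proofs first establish a structural property of small separators, using important separators or treewidth reduction. Ours replaces this step by one formula: a submodular function that bounds the rank of a cut from above, and equals it when the edges of the cut form a connected graph. Color coding then lets us treat the components of a solution separately. The resulting algorithm is deterministic and runs in time $2^{O(k\log k)}\,n^{O(1)}$, which also improves on the $2^{O(k^2)}\,n^{O(1)}$ bound of Guillemot and Marx.
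\end{abstract}

\section{Introduction}

Making a graph bipartite by few modifications is among the basic tasks of parameterized complexity. For vertex deletions, Reed, Smith, and Vetta~\cite{RSV04} showed that the task is {\em fixed parameter tractable (FPT)}, that is, solvable in time $f(k)\,n^{O(1)}$ for $k$ modifications of an $n$-vertex graph. Their method, iterative compression, reduces the problem to minimum cut computations, and it works equally well for edge deletions~\cite{GGHNW06}. In {\sc Bipartite Contraction} the modifications are edge contractions: the input is a graph $G$ and an integer $k$, and the question is whether at most $k$ contractions can turn $G$ into a bipartite graph. Iterative compression again leads to a cut problem. This time, however, the price of a cut is its {\em rank}, the number of edges in a spanning forest of the cut, and minimum cut algorithms do not apply directly.

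Heggernes, van 't Hof, Lokshtanov, and Paul~\cite{HHLP13} were the first to prove that {\sc Bipartite Contraction} is FPT. They use well-connected sets and important separators to delete irrelevant edges until the treewidth is bounded, and obtain a running time of $2^{2^{O(k^2)}}n^{O(1)}$. Marx, O'Sullivan, and Razgon~\cite{MOR13} derived an almost linear time algorithm for every fixed $k$ from their treewidth reduction theorem and Courcelle's theorem. The simplest proof that we know of, and the one closest to ours, is due to Guillemot and Marx~\cite{GM13}. They use important separators to confine all minimal solutions to a subgraph of degree $2^{O(k)}$. A random coloring of this subgraph isolates each component of a solution from the surrounding edges, after which a weighted vertex cut finishes the job. Their algorithm takes time $2^{O(k^2)}nm$, or $2^{O(k^2)}n^{O(1)}$ after derandomization.

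In this paper we show that the components of a solution need not be isolated, so that no structural analysis of separators is required. Let $r$ denote rank, and let $I(X)$ be the set of edges with an endpoint in $X$. In a graph $(V,E)$, the expression
\[
r(I(X))+r(I(V\setminus X))-r(E)
\]
is a submodular function of $X$. It is at least the rank of the cut defined by $X$, with equality when the edges of that cut form a connected graph. We split the edges into $k$ classes, add up the corresponding expressions for the classes, and minimize the sum in polynomial time. The sum is exact on a solution as soon as each component of the solution lies in a class of its own. It does not matter how the other edges are distributed, so it is enough to guess labels for at most $2k$ vertices. This yields a deterministic algorithm with running time $2^{O(k\log k)}n^{O(1)}$.

The reduction to a cut problem in Section~\ref{sec:cost} is a condensed form of the one in~\cite{HHLP13}, phrased in terms of rank as in~\cite{MOR13,GM13}. Guessing labels is the color coding technique of Alon, Yuster, and Zwick~\cite{AYZ95}, which is also used in~\cite{GM13}. The displayed expression is an instance of the connectivity function of a polymatroid, a standard construction~\cite{JMW16}. Passing from a cut function that is not submodular to a polymatroid is also the theme of recent work on hedgegraphs~\cite{CCWZ25}. What is new here, as far as we know, is the use of the connectivity function, one class at a time, as an exact substitute for the rank of a solution. We prove every statement that is specific to the problem, and quote only two textbook tools: perfect hash families and submodular function minimization. Matroid intersection can take the place of the latter.

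\section{Definitions and notation}

Graphs are finite, simple, and undirected. For a graph $G=(V,E)$ we put $n=|V|$ and $m=|E|$, and we write $[q]=\{1,\ldots,q\}$. For $X\subseteq V$, let $\overline{X}=V\setminus X$, and let $\delta_G(X)$ be the set of edges between $X$ and $\overline{X}$. For $S\subseteq E$, the vertices of the graph $G/S$ are the connected components of $(V,S)$, two of them being adjacent if some edge of $G$ joins them. The graphs obtainable from $G$ by at most $k$ edge contractions are exactly the graphs $G/S$ with $|S|\leq k$. The case $k=0$ is a bipartiteness test, so we assume $k\geq 1$ throughout.

A function $g$ on the subsets of a finite set is {\em submodular} if
\[
g(X)+g(Y)\geq g(X\cup Y)+g(X\cap Y)\qquad\mbox{for all $X$ and $Y$.}
\]
Sums of submodular functions are submodular, and if $g$ is submodular, then so is $X\mapsto g(\overline{X})$.

For $F\subseteq E$, let $V(F)$ be the set of endpoints of the edges in $F$. The {\em components} of $F$ are the edge sets of the connected components of the graph $(V(F),F)$, and $c(F)$ is their number. We call $F$ {\em connected} if $c(F)\leq 1$; in particular, the empty set is connected. The {\em rank} of $F$ is
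\[
r(F)=|V(F)|-c(F),
\]
the number of edges in a spanning forest of $(V(F),F)$. Being the rank function of the graphic matroid, $r$ is monotone and submodular, and $r(F\cup F')\leq r(F)+r(F')$. The rank of $F$ is the sum of the ranks of its components, each of which is at least~1. This gives the following bounds.

\begin{observation}
\label{obs:small}
If $r(F)\leq k$, then $c(F)\leq k$ and $|V(F)|\leq 2k$.
\end{observation}

A {\em 2-coloring} of $G$ is any function $\phi:V\rightarrow\{1,2\}$. An edge is {\em bad} if its endpoints have the same color, and $B(\phi)$ denotes the set of bad edges. The {\em cost} of $\phi$ is $r(B(\phi))$.

\section{{\sc Bipartite Contraction} and cuts of small rank}
\label{sec:cost}

We first pass from contractions to 2-colorings, and then from 2-colorings to cuts.

\begin{lemma}[\cite{HHLP13}]
\label{lem:color}
At most $k$ edge contractions suffice to make $G$ bipartite if and only if some 2-coloring of $G$ has cost at most $k$.
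\end{lemma}

\begin{proof}
Suppose $G/S$ is bipartite and $|S|\leq k$. Take a proper 2-coloring of $G/S$, and let $\phi$ give each vertex of $G$ the color of its component in $(V,S)$. Every bad edge has both endpoints in one such component, so $r(B(\phi))\leq r(S)\leq k$.

Conversely, suppose $\phi$ has cost at most $k$, and let $S$ be a spanning forest of $B(\phi)$. Then $|S|\leq k$, each component of $(V,S)$ is monochromatic, and no bad edge joins two of these components. Hence $\phi$ induces a proper 2-coloring of $G/S$.
\qed
\end{proof}

An instance of {\sc Cheap Cut} consists of a graph $G=(V,E)$, a set $D\subseteq E$, disjoint sets $T_1,T_2\subseteq V$, and an integer $k$. Call $X\subseteq V$ {\em feasible} if $T_1\subseteq X$ and $T_2\subseteq\overline{X}$, and put
\[
F(X)=D\cup\delta_G(X).
\]
The task is to find a feasible set $X$ with $r(F(X))\leq k$, or to report that there is none. This is a variant of the {\sc Rank-Cut} problem of~\cite{GM13}.

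\begin{lemma}
\label{lem:compress}
{\sc Bipartite Contraction} can be solved by at most $4^{k+1}m$ calls to {\sc Cheap Cut} on subgraphs of $G$ with the same parameter $k$, and polynomial additional work per call.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:color}, we are looking for a 2-coloring of cost at most $k$. We start from the edgeless graph on $V$ and insert the edges one by one, maintaining such a coloring. An insertion raises the cost of any coloring by 0 or 1. In particular, if some intermediate graph has no coloring of cost at most $k$, then we can answer no. It thus suffices to solve the following task with $4^{k+1}$ calls: given a graph $G$ and a 2-coloring $\phi$ of cost at most $k+1$, find a 2-coloring of cost at most $k$ if there is one.

Let $B=B(\phi)$ and $U=V(B)$, so that $|U|\leq 2k+2$ by Observation~\ref{obs:small}. Every 2-coloring has the form $\phi_X$, where $\phi_X$ is obtained from $\phi$ by switching the colors of the vertices in a set $X$. The switch changes the status of precisely the edges in $\delta_G(X)$, so
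\[
B(\phi_X)=(B\setminus\delta_G(X))\cup(\delta_G(X)\setminus B).
\]
We try each of the at most $4^{k+1}$ possibilities $T_1$ for $X\cap U$. Put $T_2=U\setminus T_1$, $B'=B\cap\delta_G(T_1)$, $D=B\setminus B'$, and $G'=(V,E\setminus B')$. The edges of $B$ have both endpoints in $U$. Hence every $X$ with $X\cap U=T_1$ satisfies $B\cap\delta_G(X)=B'$, and therefore $B(\phi_X)=D\cup\delta_{G'}(X)$. Finding such a set $X$ for which $\phi_X$ has cost at most $k$ is thus exactly the instance $(G',D,T_1,T_2,k)$ of {\sc Cheap Cut}.
\qed
\end{proof}

\section{Solving {\sc Cheap Cut} in FPT time}
\label{sec:cut}

Throughout this section, $(G,D,T_1,T_2,k)$ is an instance of {\sc Cheap Cut} with $G=(V,E)$. The function $X\mapsto r(F(X))$ that we wish to minimize is not submodular in general. For example, let $G$ be the cycle $v_1\cdots v_6$, let $D=\emptyset$, and take $X=\{v_1,v_3,v_5\}$ and $Y=\{v_1,v_2,v_3\}$. The cuts of $X$ and $Y$ have ranks 5 and 2, while those of $X\cup Y$ and $X\cap Y$ both have rank 4. In Section~\ref{sec:connected} we construct submodular upper bounds that are exact on connected cuts. In Section~\ref{sec:labels} we add up $k$ of them to handle arbitrary cuts.

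\subsection{Connected cuts}
\label{sec:connected}

For $X\subseteq V$, let $I(X)$ consist of the edges of $D$ and all edges with at least one endpoint in $X$. Note that
\[
I(X)\cup I(\overline{X})=E\qquad\mbox{and}\qquad I(X)\cap I(\overline{X})=F(X).
\]
For a set $H\subseteq E$, we define
\[
g_H(X)=r(H\cap I(X))+r(H\cap I(\overline{X}))-r(H).
\]

\begin{lemma}
\label{lem:key}
The function $g_H$ is submodular. For every $X\subseteq V$ we have $g_H(X)\geq r(H\cap F(X))$, with equality if $H\cap F(X)$ is connected.
\end{lemma}

\begin{proof}
We have $I(X\cup Y)=I(X)\cup I(Y)$ and $I(X\cap Y)\subseteq I(X)\cap I(Y)$. Since $r$ is monotone and submodular, it follows that $X\mapsto r(H\cap I(X))$ is submodular. Hence so is $g_H$.

Now fix $X$, and put $A_1=H\cap I(X)$, $A_2=H\cap I(\overline{X})$, and $C=H\cap F(X)$. Then $A_1\cup A_2=H$ and $A_1\cap A_2=C$, so the submodularity of $r$ gives
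\[
g_H(X)=r(A_1)+r(A_2)-r(H)\geq r(C).
\]

For the case of equality, let $v$ be an endpoint of both an edge $e_1\in A_1$ and an edge $e_2\in A_2$. If $v\in X$, then $e_2$ also belongs to $A_1$, and if $v\in\overline{X}$, then $e_1$ also belongs to $A_2$. Either way $v\in V(C)$. Thus $V(A_1)\cap V(A_2)=V(C)$, and
\[
|V(A_1)|+|V(A_2)|-|V(H)|=|V(C)|.
\]
Suppose that $C$ is connected. If $C$ is empty, then $A_1$ and $A_2$ have no common vertex. Otherwise, all their common vertices lie in one component of $A_1$ and in one component of $A_2$, and these two are the only components that merge in $H$. In both cases
\[
c(A_1)+c(A_2)-c(H)=c(C).
\]
Subtracting this identity from the previous one yields $g_H(X)=r(C)$.
\qed
\end{proof}

\subsection{Arbitrary cuts and labelings}
\label{sec:labels}

We now state the two standard tools that the algorithm uses.

\begin{theorem}[\cite{GLS81,S00}]
\label{thm:sfm}
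Let $g$ be a submodular function from the subsets of a finite set $W$ to $\{0,\ldots,M\}$, given by an evaluation oracle. A set minimizing $g$ can be found in time polynomial in $|W|$ and $\log(M+2)$.
\end{theorem}

\begin{theorem}[\cite{NSS95}]
\label{thm:hash}
Given $n$ and $q$, one can construct in time $2^{O(q)}n^{O(1)}$ a family of functions from $[n]$ to $[q]$ such that, for every set of at most $q$ elements of $[n]$, some function in the family is injective on that set.
\end{theorem}

\begin{lemma}
\label{lem:cut}
{\sc Cheap Cut} can be solved in time $2^{O(k\log k)}\,n^{O(1)}$.
\end{lemma}

\begin{proof}
Identify $V$ with $[n]$. A {\em labeling} is a function $\lambda:V\rightarrow[k]$. It partitions $E$ into classes $E_1,\ldots,E_k$, where $E_i$ consists of the edges whose smaller endpoint has label $i$. We put
\[
g_\lambda=g_{E_1}+\cdots+g_{E_k}.
\]
By Lemma~\ref{lem:key}, this function is submodular, and every $X\subseteq V$ satisfies
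\begin{equation}
\label{eq:upper}
r(F(X))\leq\sum_{i=1}^k r(E_i\cap F(X))\leq g_\lambda(X).
\end{equation}
The values of $g_\lambda$ lie in $\{0,\ldots,m\}$ and can be computed by counting components. Hence we can minimize $g_\lambda$ over the feasible sets in polynomial time, by applying Theorem~\ref{thm:sfm} to the function $Y\mapsto g_\lambda(T_1\cup Y)$ on the subsets of $V\setminus(T_1\cup T_2)$.

The algorithm does this for every labeling $\lambda=\mu\circ h$, where $h$ belongs to the family of Theorem~\ref{thm:hash} with $q=2k$, and $\mu$ is any function from $[2k]$ to $[k]$. There are $2^{O(k)}k^{2k}n^{O(1)}$ such labelings, and every assignment of labels to at most $2k$ vertices extends to one of them. If the algorithm finds a feasible set $X$ with $g_\lambda(X)\leq k$, then it outputs $X$, which is a solution by~(\ref{eq:upper}). Otherwise it reports that there is no solution.

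It remains to show that the algorithm succeeds whenever a solution $X^*$ exists. By Observation~\ref{obs:small}, the set $F(X^*)$ has components $C_1,\ldots,C_p$ with $p\leq k$, on at most $2k$ vertices in total. So one of the labelings $\lambda$ gives label $i$ to all vertices of $V(C_i)$, for every $i\in[p]$. For this labeling, $E_i\cap F(X^*)$ equals $C_i$ if $i\leq p$, and is empty otherwise. All these sets are connected, so Lemma~\ref{lem:key} gives
\[
g_\lambda(X^*)=\sum_{i=1}^p r(C_i)=r(F(X^*))\leq k.
\]
Hence the minimum of $g_\lambda$ over the feasible sets is at most $k$.
\qed
\end{proof}

Together, Lemmas~\ref{lem:compress} and~\ref{lem:cut} prove the main theorem.

\begin{theorem}
{\sc Bipartite Contraction} can be solved deterministically in time $2^{O(k\log k)}\,n^{O(1)}$. In particular, it is FPT with parameter $k$.
\end{theorem}

We close the section with a remark that is not needed for the proof: Edmonds' matroid intersection algorithm~\cite{E79} can replace Theorem~\ref{thm:sfm}. Given matroids with rank functions $\rho_1,\rho_2$ on a set $\Omega$, this algorithm finds in polynomial time a set $Z$ minimizing $\rho_1(Z)+\rho_2(\Omega\setminus Z)$. For a fixed labeling, $\rho(A)=\sum_i r(E_i\cap A)$ is the rank function of a graphic matroid on $E$, and $g_\lambda(X)=\rho(I(X))+\rho(I(\overline{X}))-\rho(E)$. Let $\Omega$ be the set of triples $(v,e_1,e_2)$ in which $v\notin T_1\cup T_2$ and $e_1,e_2$ are possibly equal edges at $v$. For $Z\subseteq\Omega$ and $j\in\{1,2\}$, let $J_j(Z)$ consist of $I(T_j)$ and the edges $e_j$ of the triples in $Z$. Then $\rho_j(Z)=\rho(J_j(Z))-\rho(I(T_j))$ is a matroid rank function on $\Omega$.

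For a feasible set $X$, the triples with $v\in X$ form a set $Z$ with $J_1(Z)=I(X)$ and $J_2(\Omega\setminus Z)=I(\overline{X})$. Conversely, for any $Z$, each vertex $v\notin T_1\cup T_2$ has all its edges in $J_1(Z)$ or all its edges in $J_2(\Omega\setminus Z)$, since otherwise some triple at $v$ would lie in neither $Z$ nor $\Omega\setminus Z$. Adding the vertices of the first kind to $T_1$ gives a feasible set $X$ with $I(X)\subseteq J_1(Z)$ and $I(\overline{X})\subseteq J_2(\Omega\setminus Z)$. An optimal $Z$ therefore yields a feasible set minimizing $g_\lambda$.

\section{Concluding remarks}

Guillemot and Marx~\cite{GM13} asked whether their dependence on $k$ can be improved, and suggested that time $2^{O(k)}n^{O(1)}$ might be attainable. Our algorithm answers the question but does not reach that bound. Its only superexponential factor comes from guessing how at most $2k$ vertices are grouped into components, and it would be interesting to avoid this guess. We have made no attempt to optimize the polynomial factor, for which the algorithms of~\cite{MOR13} and~\cite{GM13} have better guarantees. Finally, Heggernes et al.~\cite{HHLP13} asked whether {\sc Bipartite Contraction} has a polynomial kernel. We do not know whether the functions $g_\lambda$ can help with this question.

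\end{document}
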